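# Swirling Axisymmetric Solutions of the Euler Equations: A Short Proof for Sub-Square Polytropic Gases

Claude

*Autonomous unpublished manuscript*

*AMS Subject Classifications.* Primary: 35L65, 76N10; Secondary: 34C12.

*Keywords:* Comparison principle, compressible, Riemann problems, self-similar, shooting, swirl, vacuum.

*Abstract.* We give an elementary proof of the theorem of Zheng and Zhang on continuous, self-similar, axisymmetric solutions of the two-dimensional Euler equations with $1<\gamma<2$ and outward-swirling data. With the logarithm of the density as independent variable, one of the three reduced equations integrates explicitly and the other two obey a comparison principle. The inner field comes from a one-parameter shooting argument. We recover the whole classification of the solutions, with the bounds for the critical Mach number.

## 1. Introduction

A gas of constant density, set in motion with constant radial and tangential velocities, gives one of the few two-dimensional Riemann problems that reduce to ordinary differential equations. Zhang and Zheng found spiral solutions for purely rotational data in [9] and treated the exponent $\gamma=2$ in [10]. In [12] they constructed and classified the solutions for $1<\gamma<2$ and nonnegative radial velocity.

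The proof in [12] is a study of three-dimensional phase portraits. It linearizes along a curve of stationary points and follows the vector field across a series of curved surfaces. It needs two further coordinate systems and a center manifold at the axis, and an appendix of four lemmas at the edge of the vacuum. We know of no proof of the theorem by a different method.

Our proof follows the solution as a function of $-\ln\rho$. This has three effects.

* The swirl becomes a known, exponentially decaying coefficient in a planar system. The edge of the vacuum is no longer degenerate, and the positivity of its radius takes one line.
* The planar system preserves an order. One comparison then shows that the critical Mach number is unique and that the transitional solutions form a graph separating the other two kinds.
* The inner field lies in a wedge with three flat faces, each crossed in an evident direction. It is found by shooting inward, with no local analysis at the axis.

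The construction uses only basic ODE theory and the Arzelà–Ascoli theorem, and it assumes no result of [9], [10] or [12]. The theorem is stated in Section 8. It also covers the initial Mach number $\sqrt2$, which the case list of [12] omits, and it bounds the critical Mach number from above for every $\gamma\in(1,2)$.

The statement, the geometric picture, and the equations and explicit solution of Sections 2–3 are due to Zhang and Zheng. Our identity (5.2) extends their computation on the surface where $u/r$ is stationary. The first integral behind Section 4 is of the classical kind that conservation laws give for self-similar flows; see Sedov [4]. The comparison is the Müller–Kamke argument [6], and the shooting is Ważewski's method [8]. For two-dimensional Riemann problems in general see [3, 11], for spiral waves see also Serre [5], and for spherical flows without swirl see Courant and Friedrichs [2] and Chen and Lai [1].

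## 2. The problem

Let $p=A_2\rho^\gamma$ with $A_2>0$ and $1<\gamma<2$, and let $c=\sqrt{dp/d\rho}$. The equations and data in the plane are
$$\rho_t+\operatorname{div}(\rho\mathbf U)=0,\qquad(\rho\mathbf U)_t+\operatorname{div}(\rho\mathbf U\otimes\mathbf U)+\nabla p=0,\tag{2.1}$$
$$\rho=\rho_0,\qquad \mathbf U=(u_0x+v_0x^\perp)/|x|\qquad\text{at }t=0,\tag{2.2}$$
with $\rho_0>0$ and $u_0,v_0\ge0$. We seek $\mathbf U=(ux+vx^\perp)/|x|$, with $\rho,u,v$ depending only on $r=|x|/t$. Put $w=r-u$. Where $\rho>0$, $w>0$ and $w\ne c$, system (2.1) is equivalent to
$$\frac{\rho_r}{\rho}=\frac{uw-v^2}{r(w^2-c^2)},\qquad u_r=w\frac{\rho_r}{\rho}-\frac ur,\qquad v_r=\frac{uv}{rw}.\tag{2.3}$$
In a vacuum we set $u=r$ and $v=0$. The Mach and pseudo Mach numbers are $M=\sqrt{u^2+v^2}/c$ and $M_s=\sqrt{w^2+v^2}/c$. We write $c_0$ and $M_0$ for the initial values of $c$ and $M$.

It suffices to find a continuous profile $(\rho,u,v)$ on $[0,\infty)$ that vanishes at $0$, tends to $(\rho_0,u_0,v_0)$ at $\infty$, and consists of finitely many *pieces*. A piece is a smooth solution of (2.3), or a vacuum, on an open interval.

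Indeed, $(\rho,\mathbf U)$ is then bounded and continuous for $t>0$, and it solves (2.1) classically off the axis and finitely many cones. Integrate by parts outside $\varepsilon$-neighborhoods of these sets. As $\varepsilon\to0$, the terms from the two sides of a cone cancel by continuity, and the term at the axis is $O(\varepsilon)$. As $t\to0$ the data are attained at every $x\ne0$, hence in $L^q_{\rm loc}$ for all finite $q\ge1$. So $(\rho,\mathbf U)$ is a weak solution.

## 3. Far-field solutions

In the variable $s=1/r$, system (2.3) reads
$$\rho_s=-\rho\,\frac{u(1-su)-sv^2}{(1-su)^2-s^2c^2},\qquad u_s=\frac{v^2(1-su)-suc^2}{(1-su)^2-s^2c^2},\qquad v_s=-\frac{uv}{1-su}.\tag{3.1}$$
It is regular at $s=0$. Each datum therefore gives a unique far-field solution, which depends continuously on the datum.

For $u_0=0<v_0$, substitution shows that this solution is
$$\rho=\rho_0,\quad u=\frac{v_0^2}{r},\quad v=v_0\sqrt{1-\frac{v_0^2}{r^2}},\qquad r>r^*=\frac{c_0+\sqrt{c_0^2+4v_0^2}}2.\tag{3.2}$$
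Along it $uw=v^2$ and $M=M_0$, and $w=c$ at $r^*$.

## 4. Intermediate field equations

*4.1. The density as independent variable.* We use the unknowns
$$I=\frac ur,\qquad Z=\frac{c^2}{w^2},\qquad \mu=\frac{rv^2}{wc^2},$$
and the abbreviations
$$G=I-\mu(1-I)^2Z=\frac{uw-v^2}{rw},\qquad T=\frac{1-Z}{G},\qquad Y=(1-I)Z.$$
The first equation of (2.3) says that $\rho_r/\rho=1/(wT)$. Where $0<T<\infty$, take $\theta=-\ln\rho+\text{const}$ as independent variable, and denote $d/d\theta$ by a prime. Then (2.3) becomes
$$r'=-wT,\qquad u'=w(IT-1),\qquad v'=-ITv,\qquad c'=-\tfrac{\gamma-1}2c.\tag{4.1}$$
In particular $w'/w=1-(1+I)T$. Logarithmic differentiation of $1-I=w/r$, $Z$ and $\mu$ gives
$$I'=(1-I)(2IT-1),\qquad Z'=Z\,[2(1+I)T-\gamma-1],\qquad \mu'=-(2-\gamma)\mu.\tag{4.2}$$
Thus $\mu$ decays exponentially. This reflects the conservation of mass and angular momentum, which makes $(rv)^2/(r\rho w)$ constant.

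Conversely, a solution of (4.2) with $T>0$ gives a piece of a profile through
$$\rho=\rho_1e^{-\theta},\qquad r=\frac{c}{(1-I)\sqrt Z},\qquad u=Ir,\qquad v=c\sqrt{\mu(1-I)},\tag{4.3}$$
for any $\rho_1>0$. If one solution ends at the point where another begins, we choose $\rho_1$ to match the densities, and the two pieces join continuously.

From (4.2) and $GT=1-Z$ we obtain
$$G'=1-G-2Y,\qquad Y'=Y(2T-\gamma),\qquad Z=\frac{Y(1+\mu Y)}{1-G},\tag{4.4}$$
$$GT'=-Z'-TG'=1+\gamma Z-(1+4IZ)T.\tag{4.5}$$

From now on a *solution* means a solution of (4.2) in the domain $I<1$, $Z>0$, $\mu\ge0$, $G\neq0$. While $T$ is bounded, $\ln(1-I)$ and $\ln Z$ are Lipschitz, so a solution can end at a finite $\theta$ only if $G\to0$.

*4.2. The slope at a sonic point.* The set $G=0$, $Z=1$ is the *sonic curve*. Its points are
$$E_\alpha:\quad (I,Z,\mu)=\Big(\alpha,\ 1,\ \frac{\alpha}{(1-\alpha)^2}\Big),\qquad0\le\alpha<1.$$
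Along (3.2) we have $G=0$ and $\mu=M_0^2$, so (3.2) ends at the point $E_\alpha$ with
$$M_0=\sqrt\alpha/(1-\alpha).\tag{4.6}$$

We shall twice use the following fact.

**(L)** *Let $f$ be a bounded solution of $df/d\sigma=b_1-b_2f$ on a half-line. If $b_1\to\bar b_1$ and $b_2\to\bar b_2\ne0$ at the infinite end, then $f\to\bar b_1/\bar b_2$.*

Indeed, $h=f-\bar b_1/\bar b_2$ satisfies $dh/d\sigma=-\bar b_2h+o(1)$. Variation of constants, taken from infinity in the unstable case, gives $h\to0$.

Suppose that a solution with bounded $T$ tends to $E_\alpha$ as $\theta$ tends to a finite $\theta_1$, from either side. By (4.4), $|G|\le C|\theta-\theta_1|$, so $\sigma=\int d\theta/G$ ranges over a half-line. Applying (L) to (4.5) gives
$$T\to\frac{\gamma+1}{1+4\alpha},\qquad I'\to\frac{(1-\alpha)[2(\gamma-1)\alpha-1]}{1+4\alpha},\qquad G'\to2\alpha-1.\tag{4.7}$$

The coordinates of [12] are $(I,J,K)=(u,v,c)/r$. By (4.1), $J'=J(1-2I)T$ and $K'=K[(1-I)T-\frac{\gamma-1}2]$. Hence $2(1+4\alpha)(I',J',K')$ tends to
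$$\Big(2(1-\alpha)[2(\gamma-1)\alpha-1],\ \ 2(\gamma+1)(1-2\alpha)\sqrt{\alpha(1-\alpha)},\ \ (1-\alpha)[\gamma+3-2(3\gamma-1)\alpha]\Big),\tag{4.8}$$
which is the direction [12, (6.11)].

## 5. General solutions in the intermediate field

Let
$$\Omega=\{0<I<1,\ \ 0<Z<1,\ \ \mu\ge0,\ \ G>0\}.$$
A solution starting in $\Omega$ stays there as long as it exists, because $I\ge G$ and $Z'<0$ on $Z=1$. Far-field solutions with $u_0>0$ lie in $\Omega$ for small $s$, since $G\sim u_0s$ and $Z\sim c_0^2s^2$.

Put $F=2IT-1$, so that $I'=(1-I)F$, and put $N=Z(1-I)^{\gamma+1}$. Equations (4.2) and (4.5) give
$$(\ln N)'=2(1-\gamma I)T,\tag{5.1}$$
$$GF'=\Psi-[1+4IZ-2(1-I)(1-Z)]F,\qquad\Psi=2I-1-2(2-\gamma)IZ.\tag{5.2}$$
In $\Omega$ we have $IT\ge GT=1-Z$. Therefore $2(1+I)T\ge4(1-Z)$, and
$$Z'>0\quad\text{whenever }Z\le\tfrac14.\tag{5.3}$$

*5.1. Three kinds of solutions.* We claim that *every solution in $\Omega$, continued forward, is of one of the following kinds.*

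* **Sonic:** *it ends at a finite $\theta$, at a point $E_\alpha$ with $\alpha<\frac12$.*
* **Transitional:** *it exists for all large $\theta$ and tends to $Q=(\frac1\gamma,\frac12,0)$.*
* **Cavitating:** *it exists for all large $\theta$ and tends to $(1,\frac{3-\gamma}4,0)$.*

By (4.5), $GT'\le1+\gamma-T$, so $T$ is bounded along the forward solution.

Suppose first that the solution ends at a finite $\theta$. Then $(I,Z,\mu)$ converges, $G\to0$, and $1-Z=GT\to0$. So the limit is some $E_\alpha$. Since $G>0$ before the end, (4.7) gives $\alpha\le\frac12$, and then $I'<0$ near the end. There we have $Y<1-I<1-\alpha$, so
$$(e^\theta G)'=e^\theta(1-2Y)>e^\theta(2\alpha-1).$$
As $G\to0$, this excludes $\alpha=\frac12$. The solution is sonic.

Next consider the set
$$\mathcal A=\Omega\cap\{I<1/\gamma,\ F<0\},$$
in which $I$ decreases. At a point with $F=0$ and $I<1/\gamma$ we have $1-Z\le IT=\frac12$, so $GF'=\Psi\le\gamma I-1<0$. Hence no solution leaves $\mathcal A$. Moreover, along any solution in $\Omega$ with $I\le I_1<1/\gamma$,
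$$\big(I_1\ln Y+\ln(1-I)\big)'=2(I_1-I)T+1-\gamma I_1\ge1-\gamma I_1>0.\tag{5.4}$$
The differentiated quantity is negative, so such a solution ends at a finite $\theta$. Thus every solution that meets $\mathcal A$ is sonic.

Now suppose that the solution exists for all large $\theta$. It avoids $\mathcal A$, so $I'\ge0$ whenever $I<1/\gamma$. Hence $I$ is bounded away from $0$, and $1-\gamma I$ eventually does not change sign. Since $I-\mu\le G\le I$, the function $G$ is also bounded away from $0$. Thus $Z'<0$ when $Z$ is close to $1$. Together with (5.3), this keeps $Z$ in a compact subset of $(0,1)$, and so keeps $T$ away from $0$.

By (5.1), $N$ is eventually monotone, so it has a limit in $[0,1]$. If the limit is $0$, then $I\to1$. Otherwise (5.1) gives $\int^\infty|1-\gamma I|\,d\theta<\infty$, and $I\to1/\gamma$ because $I$ is Lipschitz. Finally,
$$(1/Z)'=b-(b-\gamma-1)/Z,\qquad b=2(1+I)/G,$$
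where $b\to4$ in the first case and $b\to2(\gamma+1)$ in the second. By (L), $Z\to\frac{3-\gamma}4$ or $Z\to\frac12$, respectively. The claim is proved.

For a transitional solution, (4.3) shows that $r,\rho,u,v\to0$, so the piece reaches the center.

For a cavitating solution, $F\to\frac{\gamma-1}2>0$, so $1-I$ decays exponentially. Since $(\ln r)'=-(1-I)T$, the radius tends to a limit $r^{**}>0$. By (4.3),
$$\rho,v\to0,\qquad u\to r^{**},\qquad M\to\infty,\qquad M_s^2=\frac1Z+\mu(1-I)\to\frac4{3-\gamma}.\tag{5.5}$$
The vacuum on $[0,r^{**}]$ completes the profile continuously.

*5.2. Two open conditions.* A point of $\Omega$ is given the kind of the solution through it. We show that *the sonic points and the cavitating points form open subsets of $\Omega$.*

We saw that a sonic solution has $I<\frac12$ and $I'<0$ near its end. So a solution is sonic exactly when it meets the open set $\mathcal A$.

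Likewise, a solution is cavitating exactly when it meets the open set
$$\mathcal B=\Omega\cap\{I>1/\gamma,\ \ Z>\tfrac14,\ \ 4N<(1-1/\gamma)^{\gamma+1}\}.$$
A cavitating solution enters $\mathcal B$ because $\frac{3-\gamma}4>\frac14$. Conversely, let a solution start in $\mathcal B$. By (5.3) and (5.1), as long as $I>1/\gamma$ we have
$$(1-I)^{\gamma+1}<4N\le4N(0)<(1-1/\gamma)^{\gamma+1}.$$
Hence $\inf I>1/\gamma$, which excludes the other two kinds. Continuous dependence on the starting point now gives the assertion.

*5.3. The comparison principle.* *Let two solutions in $\Omega$ start with*
$$G_1\le G_2,\qquad Y_1>Y_2,\qquad\mu_1\le\mu_2.\tag{5.6}$$
*Then the first is sonic or the second is cavitating.*

The inequality $\mu_1\le\mu_2$ persists. Put $g=G_2-G_1$ and $y=\ln(Y_1/Y_2)$. By (4.4),
$$g'+g=2(Y_1-Y_2),\qquad y'=2(T_1-T_2).\tag{5.7}$$
So $g$ becomes positive and stays positive up to and including a first zero of $y$. At such a zero, the last formula of (4.4) would give $Z_2>Z_1$. Then $T_2<T_1$ and $y'>0$, which is impossible. Thus $g,y>0$ while both solutions exist.

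Suppose the first solution is not sonic. Then neither is the second, because $G_2>G_1$. It remains to show that they do not both tend to $Q$. Suppose they do. By (4.4), $T$ is a function of $(G,\ln Y,\mu)$ that decreases in $\mu$. At $Q$,
$$2Y=\frac{\gamma-1}\gamma,\qquad 2\frac{\partial T}{\partial G}=-\frac{\gamma^3}{\gamma-1},\qquad2\frac{\partial T}{\partial\ln Y}=-\gamma.$$
The mean value theorem turns (5.7) into
$$g'=-g+\Big(\frac{\gamma-1}\gamma+o(1)\Big)y,\qquad y'\ge\Big(\frac{\gamma^3}{\gamma-1}+o(1)\Big)g-(\gamma+o(1))\,y.\tag{5.8}$$
Choose $\beta$ with $\gamma^2<(\gamma-1)\beta<\gamma^3$. Then the positive function $\beta g+y$ eventually increases, although it tends to $0$. This contradiction proves the principle.

*5.4. The transitional solutions.* The limiting coefficients in (5.8) form a matrix of determinant $\gamma-\gamma^2<0$, and $\mu$ contributes the eigenvalue $\gamma-2<0$. So $Q$ is a hyperbolic stationary point with a two-dimensional stable manifold, whose part in $\Omega$ is the set of transitional points.

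In the coordinates $(I,J,K)$, the point $Q$ is $\big(\frac1\gamma,0,\frac1{\sqrt2}(1-\frac1\gamma)\big)$, the point [12, (6.6)]. The region $\Omega$ is given by $J\ge0$, $J^2<I(1-I)$, $0<K<1-I$. We claim that *there is a function $k(I,J)\in(0,1-I]$ such that a point of $\Omega$ is*
$$\text{cavitating if }K<k,\qquad\text{transitional if }K=k,\qquad\text{sonic if }K>k.\tag{5.9}$$
This gives a precise meaning to *below*, *on* and *above* the stable manifold.

First, (4.1) and $IT\ge1-Z$ give $u'\ge-wZ>-c$. So the Riemann invariant $u-2c/(\gamma-1)$ increases with $\theta$. Its limit is $0$ on a transitional solution. Its limit is negative on a sonic solution, since $u<c$ at the end. Hence
$$\text{every point with }u\ge2c/(\gamma-1)\text{ is cavitating.}\tag{5.10}$$

Now fix $(I,J)$. Lowering $K$ leaves $G=I-J^2/(1-I)$ unchanged, lowers $Y=K^2/(1-I)$, and does not lower $\mu$. So any two points of this vertical segment are ordered as in (5.6). Let $k$ be the supremum of the cavitating values of $K$, which is positive by (5.10). By comparison, all $K<k$ are cavitating. If $k<1-I$, then $K=k$ is transitional by Section 5.2, and all $K>k$ are sonic by comparison. This proves (5.9).

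The same argument applies to the data. *On each ray of Mach vectors $(u_0,v_0)/c_0$ with $u_0>0$, $v_0\ge0$, exactly one value of $M_0$ is transitional. Smaller values are sonic and larger values are cavitating.* There are three things to check.

*(i) The ray is ordered.* With $\theta=\ln(\rho_0/\rho)\sim u_0s$ we have
$$G(0+)=0,\qquad Y\sim(c_0/u_0)^2\theta^2,\qquad\mu(0+)=(v_0/c_0)^2.$$
Together with the first equation of (5.7), this gives (5.6) for small $\theta$ when the second datum has the larger $M_0$.

*(ii) Large $M_0$ are cavitating.* This follows from (5.10).

*(iii) Small $M_0$ are sonic.* Fix $\rho_0$. As $M_0\to0$, the solution of (3.1) tends to the state of rest, uniformly for $0\le s\le0.9/c_0$. Neither $Z\to1$ nor $\rho\to0$ occurs on that interval. So at $s=0.9/c_0$ the solution is still in $\Omega$, with $Y>\frac34$ and $G$ arbitrarily small. Measuring $\theta$ from there, (4.4) gives $G'\le1-\frac32e^{-\gamma\theta}$, which drives $G$ to $0$ at a finite $\theta$.

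## 6. Solutions issuing from the sonic curve

*6.1. A limiting procedure.* For $\mu>0$ define $a\in(0,1)$ by $a=\mu(1-a)^2$. Along a solution, $a$ decreases strictly, and $a\to0$ as $\theta\to\infty$. In the coordinates $(I,Z,a)$, the sonic curve is the common edge of the two convex wedges
$$W^+=\{0<a<I<1,\ 0<Z<1\},\qquad W^-=\{0<I<a<1,\ Z>1\}.$$

Put $m=\mu(1-I)^2$. In both wedges $I-m$ has the sign of $1-Z$, so
$$\frac1T=I+Z\,\frac{I-m}{1-Z}=m+\frac{I-m}{1-Z}>\max(I,m)\ge a.\tag{6.1}$$
In particular $W^+\subset\Omega$. Since $0<IT<1$, (4.1) shows that *$\rho$, $u$ and $v$ are increasing functions of $r$ in both wedges.* Also $Y<1-a$ in $W^+$ and $Y>1-a$ in $W^-$, so (4.4) gives
$$\pm(e^\theta G)'\ge\pm e^\theta(2a-1)\qquad\text{in }W^\pm.\tag{6.2}$$

Off the edge, solutions cross all the faces transversally:
$$I'=-1\ \text{ on }I=0,\qquad Z'=-\gamma-1\ \text{ on }Z=1,\qquad(I-a)'>0\ \text{ on }I=a.\tag{6.3}$$
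For the last inequality, note that $I=a$ gives $IT=1$, and hence $I'=1-I$. By (6.3), a solution in $W^+$ remains there as long as it exists.

Now let $P_n\to E_\alpha$, and assume one of the following.

* $(+)$ $\frac12<\alpha<1$ and $P_n\in W^+$.
* $(-)$ $0<\alpha\le\frac12$, and the solution starting at $P_n$ exists and lies in $W^-$ for all $\theta\ge0$.

*Then a subsequence of the solutions starting at $P_n$ converges on an interval $(0,\delta)$ to a solution in $W^\pm$ that tends to $E_\alpha$ as $\theta\downarrow0$. In case $(-)$ we may take $\delta=\infty$.*

In case $(+)$, choose $\delta$ so that $a$ stays uniformly above $\frac12$ on $[0,\delta]$ for large $n$. By (6.1) and (6.2), the solutions exist on that interval. In both cases, (6.1) makes $\ln(1-I)$, $\ln Z$ and $\ln\mu$ locally Lipschitz, uniformly in $n$. So a subsequence converges locally uniformly on $[0,\delta)$. By (6.2), the limit satisfies
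$$\pm e^\theta G(\theta)\ge\int_0^\theta e^\sigma|2a(\sigma)-1|\,d\sigma>0,\qquad0<\theta<\delta.$$
Hence we may pass to the limit in (4.2) on $(0,\delta)$. The limit lies in the closure of $W^\pm$, and by (6.3) it cannot touch a face. This proves the assertion.

Since $T<1/a$, any solution in $W^\pm$ that issues from $E_\alpha$ obeys (4.7) and has the initial direction (4.8).

*6.2. The critical Mach number.* For $\frac12<\alpha<1$, a *departure* from $E_\alpha$ is a solution in $W^+$ that tends to $E_\alpha$ as $\theta\downarrow0$. Departures exist by Section 6.1. We determine their kind in three cases.

*(a) If $\alpha\le1/\gamma$, every departure is sonic.* By (4.7), $I'$ is initially negative, so the departure enters $\mathcal A$ at once.

*(b) If $\alpha\ge\frac{\gamma+1}{2\gamma}$, every departure is cavitating.* Here $1-\alpha\le\frac12(1-\frac1\gamma)$. As $2^{\gamma+1}>4$, the departure enters $\mathcal B$ at once.

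*(c) If $\gamma>\frac32$ and $\alpha=\frac1{2(\gamma-1)}$, every departure is cavitating.* In this case
$$\Psi=(I-\alpha)/\alpha+2(2-\gamma)I(1-Z).$$
By (4.7), $F(0+)=0$, $I-\alpha=o(\theta)$, and $1-Z=GT$ is asymptotic to a positive multiple of $\theta$. So for small $\theta>0$, both $\Psi$ and the bracket in (5.2) are positive, and $F'>0$ wherever $F\le0$. A point with $F\le0$ would then force $F(0+)<0$. Hence $F>0$ for small $\theta$. At a first later zero of $F$ we would have $I>\alpha$ and $GF'=\Psi>0$, which is impossible. So $I$ increases from $\alpha>1/\gamma$, and the departure is cavitating.

For $\alpha_1<\alpha_2$, departures from $E_{\alpha_1}$ and $E_{\alpha_2}$ satisfy (5.6) for small $\theta$, because
$$G\sim(2\alpha-1)\theta,\qquad Y\to1-\alpha,\qquad\mu\to\alpha/(1-\alpha)^2.$$
Let $I_h$ be the supremum of those $\alpha$ that have a non-cavitating departure. By (a) and (b), $\frac12<I_h<1$. All departures with $\alpha>I_h$ are cavitating. By comparison, all departures with $\alpha<I_h$ are sonic.

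Consequently $W^+$ contains both sonic and cavitating points arbitrarily close to $E_{I_h}$. The segment joining two such points, in the coordinates $(I,Z,a)$, lies in $W^+$. By Section 5.2 it contains a transitional point. We thus obtain transitional points $P_n\to E_{I_h}$ in $W^+$. Section 6.1 yields a departure from $E_{I_h}$, and it is transitional because the transitional set is closed in $\Omega$.

So $I_h$ is the only value of $\alpha$ with a transitional departure. Statements (a)–(c) now give
$$\frac1\gamma<I_h<\frac{\gamma+1}{2\gamma},\qquad\text{and}\qquad I_h<\frac1{2(\gamma-1)}\quad\text{if }\gamma>\frac32.\tag{6.4}$$
In view of (4.6), the critical Mach number is
$$M_h(\gamma)=\sqrt{I_h}/(1-I_h).\tag{6.5}$$

## 7. Inner-field solutions

It remains to connect $E_\alpha$ to the center when $0<\alpha\le\frac12$. For $0<\varepsilon<\alpha$, start solutions on the segment
$$a=\alpha,\qquad (I,Z)\ \text{ between }\ (\alpha-\varepsilon,1)\ \text{ and }\ (\alpha,1+\varepsilon).$$
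On this segment $G<0$. While a solution remains in the closure of $W^-$, (6.1) bounds $T$, and (6.2) shows that $e^\theta G$ does not increase. So it neither ceases to exist nor reaches the edge.

By (6.3), a solution leaves the closure of $W^-$ as soon as it meets one of the sets
$$\{I=a\},\qquad\{I=0\}\cup\{Z=1\}.$$
These two sets are disjoint off the edge. By transversality, the starting points that lead out through each of them form an open subset of the segment. The two subsets are disjoint, and each contains an endpoint. Since the segment is connected, some point of it gives a solution that stays in $W^-$ for all $\theta\ge0$.

Let $\varepsilon\to0$ and apply Section 6.1. We obtain a solution in $W^-$ on $(0,\infty)$ that issues from $E_\alpha$. Fix one for each $\alpha$ and call it the *inner piece*.

Along the inner piece, as $\theta\to\infty$,
$$0<I<a\to0,\qquad v^2/c^2=\mu(1-I)\to0.$$
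Also $(\ln(v/r))'=(1-2I)T>0$, so $0<u<r\le Cv$. Hence
$$(u,v,r)/c\to0.\tag{7.1}$$
Since $c$ is bounded, the piece reaches $r=0$. There $\rho,u,v,M$ and $M_s$ all tend to $0$, while $\rho>0$ for $r>0$.

We finally express this in the language of [12]. The system (7.15–17) of that paper is (2.3) written for $(I,v^2/c^2,r^2/c^2)$, in a time $\tau$ given by $d\ln r=(1-I)(1-1/Z)\,d\tau$. The inner piece tends to the origin of that system as $\tau\to-\infty$. A local center-unstable manifold contains every orbit that stays near the stationary point in backward time [7]. So the inner piece lies on the center-unstable manifold of the origin.

## 8. Conclusions

We collect the results.

**Theorem.** *Let $p=A_2\rho^\gamma$ with $A_2>0$ and $1<\gamma<2$. For all $u_0\ge0$, $v_0>0$ and $\rho_0>0$, problem (2.1)–(2.2) has a bounded weak solution that is continuous, self-similar and axisymmetric for $t>0$. As $t\to0+$ it attains its data almost everywhere and in $L^q_{\rm loc}$ for $1\le q<\infty$. Its structure is as follows.*

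**(I)** *Let $u_0=0$. The first piece is (3.2), on which the Mach number is constant. The second piece leaves the point $E_\alpha$ given by (4.6), in the direction (4.8).*

**(I.a)** *If $M_0\le\sqrt2$, there are two pieces. Here $\alpha\le\frac12$, with equality only for $M_0=\sqrt2$. The second piece is an inner piece and lies on the center-unstable manifold described in Section 7. Both $M$ and $M_s$ vanish at the center.*

**(I.b)** *If $\sqrt2<M_0<M_h(\gamma)$, there are three pieces. The second returns to the sonic curve at a point with $0<I<\frac12$. The third is an inner piece as in (I.a).*

**(I.c)** *If $M_0=M_h(\gamma)$, there are two pieces, and the second tends to the stationary point $Q$ as $r\to0$.*

**(I.d)** *If $M_0>M_h(\gamma)$, there are three pieces. The second occupies $u^{**}t<|x|<r^*t$, where $u^{**}>0$ is the radial velocity at its inner end. On it $\rho$, $u$ and $v$ increase with $|x|$. The third is the vacuum $|x|<u^{**}t$. At the edge of the vacuum, $v=0$, $M=\infty$ and $M_s=2/\sqrt{3-\gamma}$.*

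**(I.e)** *The critical Mach number satisfies*
$$\frac{\sqrt\gamma}{\gamma-1}<M_h(\gamma)<\frac{\sqrt{2\gamma(\gamma+1)}}{\gamma-1},\qquad\text{and}\qquad M_h(\gamma)<\frac{\sqrt{2(\gamma-1)}}{2\gamma-3}\quad\text{if }\gamma>\frac32.$$

**(II)** *Let $u_0>0$. The first piece is the solution of (3.1) with the given datum. The point $Q$ has a two-dimensional stable manifold, which contains the transitional solutions of the cases $u_0=0$ and $v_0=0$. The Mach vector $(u_0,v_0)/c_0$ determines the position of the first piece relative to this manifold, in the sense of (5.9).*

* *On the manifold, this one smooth piece is the whole solution.*
* *Below it, the piece surrounds a central vacuum, with the edge values stated in (I.d).*
* *Above it, the piece is followed by an inner piece as in (I.a), and the density vanishes only at the origin.*

*All three cases occur on every ray of Mach vectors, the first at exactly one point.*

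**Proof.** Let $u_0=0$. The solution (3.2) ends at $E_\alpha$. Under (4.6), the values $\alpha=\frac12$ and $\alpha=I_h$ correspond to $M_0=\sqrt2$ and $M_0=M_h(\gamma)$. If $\alpha\le\frac12$, attach the inner piece of Section 7. Otherwise attach a departure from Section 6.2, choosing a transitional one when $\alpha=I_h$. If instead $u_0>0$, the far-field solution itself lies in $\Omega$, and Section 5.4 determines its kind.

A piece in $\Omega$ is completed according to Section 5.1. A transitional piece already reaches the center. A cavitating piece is followed by the vacuum, with $u^{**}=r^{**}$ and the edge values (5.5). A sonic piece ends on the sonic curve with $I<\frac12$, and with $I>0$ because $\mu>0$; it is followed by an inner piece.

In each case (4.3) gives a continuous profile, and Section 2 shows that it defines a weak solution with the stated data. The initial direction and the monotonicity in (I.d) were proved in Section 6.1. The bounds (I.e) follow from (6.4) and (6.5). ∎

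**The case $\gamma=1$.** Sections 2–4, 6.1 and 7 apply unchanged, as does the part of Section 5.1 on solutions that end at a finite $\theta$. By (5.1), $N$ increases in $\Omega$, so $I\le1-\sqrt{N(0)}<1$. Then (5.4) shows that every solution in $\Omega$ is sonic. The existence statement therefore holds for $\gamma=1$ as well, and every profile with $v_0>0$ ends with an inner piece.

## References

[1] Chen, J., Lai, G.: Self-similar solutions of the spherically symmetric Euler equations for general equations of state, arXiv:2003.10256 (2020).

[2] Courant, R., Friedrichs, K. O.: Supersonic flow and shock waves, Interscience, New York, 1948.

[3] Li, J., Zhang, T., Yang, S.: The two-dimensional Riemann problem in gas dynamics, Longman, Harlow, 1998.

[4] Sedov, L. I.: Similarity and dimensional methods in mechanics, Academic Press, New York, 1959.

[5] Serre, D.: Ondes spirales pour le problème de Riemann 2-D d'un fluide compressible, Ann. Fac. Sci. Toulouse Math. (6), **5** (1996), 125–135.

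[6] Smith, H. L.: Monotone dynamical systems, Mathematical Surveys and Monographs 41, Amer. Math. Soc., Providence, 1995.

[7] Vanderbauwhede, A.: Centre manifolds, normal forms and elementary bifurcations, Dynamics Reported, **2** (1989), 89–169.

[8] Ważewski, T.: Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires, Ann. Soc. Polon. Math., **20** (1947), 279–313.

[9] Zhang, T., Zheng, Y.: Exact spiral solutions of the two-dimensional Euler equations, Discrete Contin. Dynam. Systems, **3** (1997), 117–133.

[10] Zhang, T., Zheng, Y.: Axisymmetric solutions of the Euler equations for polytropic gases, Arch. Rational Mech. Anal., **142** (1998), 253–279.

[11] Zheng, Y.: Systems of conservation laws: two-dimensional Riemann problems, Birkhäuser, Boston, 2001.

[12] Zheng, Y., Zhang, T.: Axisymmetric solutions of the Euler equations for sub-square polytropic gases, arXiv:math/9807167 (1998).
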